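\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mC}{\mathbb{C}}
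\newcommand{\M}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Perm}{\underline{Perm}}

\title{Partial orders and the Delannoy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden recently classified the measures on the Fra\"iss\'e class of finite posets, and asked whether the associated tensor categories can be embedded into pre-Tannakian categories. We show that in characteristic zero all of them can: each admits a faithful tensor functor to a semi-simple pre-Tannakian category. The proof uses Euler calculus on the line, and depends on the semi-simplicity of the Delannoy category in characteristic two. The same method embeds Knop's tensor envelopes of finite semilattices and finite lattices.
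\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oligomorphic group with a measure gives rise to a rigid tensor category of permutation modules \cite{HS1}. This category is almost never abelian, and a basic problem is to place it inside a pre-Tannakian category \cite[\S 1.5(b)]{HS2}. A necessary condition is that nilpotent endomorphisms have trace zero. This is sufficient when the measure is \emph{regular}, meaning that no orbit has measure zero, or becomes regular on an open subgroup \cite[\S 13]{HS1}. Other measures have had to be treated case by case; see \cite{CHS,CS} for the measures on the class of total orders.

Snowden \cite{Sno3} recently determined the measures on the class $\fP$ of finite posets. They form a plane, eight lines, and 15 isolated points, and none is regular. He verified the trace condition for the resulting categories $\Perm(\fP,\nu)$, and raised the question of whether they can be embedded into pre-Tannakian categories \cite[\S 1.3(d)]{Sno3}. As far as we know, this had not been decided for any $\nu$.

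We answer the question affirmatively, for every measure in characteristic zero. Our tool is the Delannoy category of Harman, Snowden, and Snyder \cite{HSS}. We first describe how it enters, and then state the results.

\subsection{Cantor powers}

The Delannoy category is built from integration with respect to Euler characteristic. Under this integral, open, half-open, and closed intervals have volumes $-1$, $0$, and $1$. Since every orbit has volume $\pm 1$, one can work over any field, and the category turns out to be semi-simple over all of them.

A measure on $\fP$ is determined by the volumes it assigns to the sets
\begin{displaymath}
\{ y \mid A<y<B \},
\end{displaymath}
where $A$ and $B$ are finite antichains. To embed $\Perm(\fP,\nu)$, it is enough to find a poset in a pre-Tannakian category in which these sets have the right volumes, and which contains every finite poset. An interval $J$ is a natural candidate for the first requirement, but it contains only chains. We therefore pass to the set $J^{\bK}$ of locally constant functions from the Cantor set $\bK$ to $J$, which contains all finite posets.

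To integrate on $J^{\bK}$, we take Euler integrals on $J$ \emph{modulo two}, regard the answers as conditions to be imposed at every point of $\bK$, and extend linearly over a field of characteristic zero. The resulting category lies in the linearization of the Delannoy category over $\bF_2$, which is semi-simple by a theorem of Snowden \cite{Sno1}. This realizes three measures. We reach the others by inserting further pieces of prescribed volume, most importantly open and half-open intervals.

\subsection{Main results}

Fix a field $k$ of characteristic zero. A \emph{tensor functor} is a $k$-linear symmetric monoidal functor, and an \emph{embedding} is a faithful tensor functor.

\textit{(a) Posets.} For every $k$-valued measure $\nu$ on $\fP$, the category $\Perm(\fP,\nu)$ embeds into a semi-simple pre-Tannakian category over $k$ (Theorem~\ref{thm:main}).

\textit{(b) Explicit models.} Each embedding comes from an explicit poset. It is assembled by products and disjoint unions from points, intervals, one Cantor power of an interval, and the basic objects of Deligne's categories $\underline{\mathrm{Rep}}(\mathfrak{S}_t)$ (see \S \ref{s:construct}).

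\textit{(c) Semilattices.} Knop \cite{Knop} attached a tensor category to the relations in a regular category. His semi-simplicity theorem requires the Mal'cev condition, which fails for semilattices and lattices. We show that his categories for finite semilattices and finite lattices, with the trivial degree function, also embed into a semi-simple pre-Tannakian category (Theorem~\ref{thm:semilattice} and Corollary~\ref{cor:lattice}).

The embeddings in (a) are not full, and no embedding with a semi-simple target can be (Remark~\ref{rmk:full}). We do not decide whether full embeddings into other targets exist. In positive characteristic the statement in (a) fails for some measures, and we do not determine for which it holds (Remark~\ref{rmk:charp}).

\subsection{Connection to other work}

Several ingredients come from earlier papers.
\begin{itemize}
\item Euler calculus goes back to Schapira and Viro \cite{Viro}. Its use in tensor categories, and the role of half-open intervals as non-empty sets of volume zero, come from \cite{HS1,HSS}.
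\item The closest precedent for our result is \cite{CHS}, where functors between the four categories attached to total orders are built by adjoining endpoints and taking lexicographic sums and products. Lemmas~\ref{lem:half}--\ref{lem:top} use operations of this kind. The idea of deriving all measures on $\fP$ from a few of them appears, with different operations, in \cite{Sno3}.
\item Snowden \cite{Sno1} linearized the Delannoy category, using a theorem of Kuhn \cite{Kuhn}, in order to obtain categories of fast growth. He noted that the result comes from an oligomorphic group, and he related linearization over $\bF_2$ to the Cantor set in \cite{Sno2}. What we add in \S \ref{s:cantor} is only a concrete description suited to our purpose.
\item In \S \ref{s:semilattice} we describe the order complex of a poset by step functions, following Drinfeld \cite{Drinfeld}.
\end{itemize}

\subsection{Outline}

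The paper is organized as follows:
\begin{itemize}
\item In \S \ref{s:int}, we set up the part of integration theory that we need.
\item In \S \ref{s:cantor}, we construct the integral on a Cantor power.
\item In \S \ref{s:models}, we reduce the embedding problem to the construction of certain posets.
\item In \S \ref{s:construct}, we construct these posets and prove the main theorem.
\item In \S \ref{s:semilattice}, we treat semilattices.
\end{itemize}

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$k$] a field of characteristic zero
\item[$G$] the group of order-preserving bijections of $(0,1)$
\item[$\bK$] the Cantor set
\item[$\cE$] the Delannoy category over $\bF_2$
\item[$(-)^{\sharp}$] the additive--Karoubi envelope
\item[{$[\,\cdot\,]$}] the truth value, $0$ or $1$, of a statement
\item[$\overline{p}$] the integer $\min(p,2)$
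\item[$A<B$] the statement that $a<b$ for all $a \in A$ and $b \in B$
\end{description}

\section{Generalities on integration} \label{s:int}

In this section, we isolate the properties of the integrals of \cite{HS1} that we use, and collect a supply of semi-simple examples.

\subsection{Spaces}

Let $H$ be a group acting on a non-empty set $X$, with finitely many orbits on $X^n$ for all $n$. Write $\cF_n(X)$ for the algebra of $H$-invariant functions $X^n \to k$, and $\delta \in \cF_2(X)$ for the indicator function of the diagonal.

\begin{definition} \label{defn:integral}
An \emph{integral} on $X$ is a family of linear maps $\cF_{n+1}(X) \to \cF_n(X)$, written $f \mapsto \int f(x,y)\,dy$, with the following properties:
\begin{enumerate}[(a)]
\item It commutes with every substitution $x \mapsto (x_{\sigma(1)},\ldots,x_{\sigma(n)})$ in the parameters, where $\sigma \colon \{1,\ldots,n\} \to \{1,\ldots,m\}$ is any map.
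\item $\int g(x)f(x,y)\,dy=g(x)\int f(x,y)\,dy$ for $g \in \cF_n(X)$.
\item $\int \delta(x,y)\,dy=1$.
\item $\iint f(x,y,z)\,dy\,dz=\iint f(x,y,z)\,dz\,dy$.
\end{enumerate}
A \emph{space} is a triple $(H,X,\int)$. We usually denote it by $X$.
\end{definition}

A subset $Y$ of a space $X$ is \emph{definable} if $Y=\{y \mid (x,y) \in W\}$ for some $H$-stable $W \subset X^{n+1}$ and some $x \in X^n$. Its \emph{volume} $\vol(Y)$ is the value of $\int 1_W\,dy$ at $x$.

\begin{lemma} \label{lem:vol}
Volume is well-defined. If $f \in \cF_{n+1}(X)$ and $x \in X^n$ satisfy $f(x,-)=\sum_i c_i 1_{Y_i}$ with $Y_i$ definable, then $\int f(x,y)\,dy=\sum_i c_i \vol(Y_i)$.
\end{lemma}

\begin{proof}
By (a), we may use one tuple of parameters for all the sets involved. By linearity, it then suffices to show that $f(x,-)=0$ implies that $\int f\,dy$ vanishes at $x$. Let $g$ be the indicator function of the orbit of $x$. Then $gf=0$, and so $g\int f\,dy=0$ by (b).
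\end{proof}

In particular, volume is finitely additive. By (c), points have volume one.

\subsection{The category of a space}

A space $X$ has a category $\Perm(X)$, defined as in \cite[\S 8]{HS1}. The objects are symbols $X^n$ with $n \ge 0$, and $\Hom(X^m,X^n)=\cF_{n+m}(X)$. Composition is given by
\begin{displaymath}
(g \circ f)(z,x)=\int g(z,y)f(y,x)\,dy,
\end{displaymath}
where the coordinates of $y$ are integrated one at a time. The tensor product is $X^m \otimes X^n=X^{m+n}$ on objects and the Kronecker product on morphisms. Identities, symmetries, and (co)evaluations are products of $\delta$'s. Definition~\ref{defn:integral} makes $\Perm(X)$ a rigid symmetric monoidal category, and the unit object has endomorphism ring $k$.

\begin{definition}
The space $X$ is \emph{semi-simple} if the algebra $\End(X^{n_1} \oplus \cdots \oplus X^{n_r})$ is semi-simple for all $n_1,\ldots,n_r$.
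\end{definition}

An additive Karoubian $k$-linear category whose endomorphism algebras are finite dimensional and semi-simple is a semi-simple abelian category \cite[Lemma~2]{Jannsen}. Thus if $X$ is semi-simple then $\Perm(X)^{\sharp}$ is a semi-simple pre-Tannakian category.

\subsection{Products and unions}

Let $X$ and $X'$ be spaces with groups $H$ and $H'$. The group $H \times H'$ acts on $X \times X'$ and on $X \amalg X'$, and its invariant functions on $X^a \times X'^b$ form the algebra $\cF_a(X) \otimes \cF_b(X')$. We give $X \times X'$ the tensor product of the two integrals. On $X \amalg X'$, we integrate over $X$ and over $X'$ and add the results. The axioms are inherited from $X$ and $X'$, and for definable $Y \subset X$ and $Y' \subset X'$ we have
\begin{displaymath}
\vol(Y \times Y')=\vol(Y)\vol(Y'), \qquad \vol(Y \amalg Y')=\vol(Y)+\vol(Y').
\end{displaymath}

\begin{proposition} \label{prop:product}
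If $X$ and $X'$ are semi-simple then so are $X \times X'$ and $X \amalg X'$.
\end{proposition}

\begin{proof}
A power of either set is a finite disjoint union of sets $X^a \times X'^b$. Hence each algebra to be considered has the form
\begin{displaymath}
\bigoplus_{i,j} \Hom(X^{a_i},X^{a_j}) \otimes \Hom(X'^{b_i},X'^{b_j})
\end{displaymath}
for a finite list of pairs $(a_i,b_i)$. This is $e(R \otimes R')e$, where $R=\End(\bigoplus_i X^{a_i})$ and $R'=\End(\bigoplus_i X'^{b_i})$, and $e=\sum_i e_i \otimes e_i'$ is built from the projections onto the summands. Since $k$ has characteristic zero, $R \otimes R'$ is semi-simple, and therefore so is $e(R \otimes R')e$.
\end{proof}

\subsection{Examples} \label{ss:examples}

A point is a semi-simple space of volume one. We need two further examples.

\begin{example} \label{ex:delannoy}
The group $G$ carries the measure given by the compactly supported Euler characteristic. For a finitary smooth $G$-set $S$ and a field $F$, there is an object $\cC(S)$ of the Delannoy category over $F$. Morphisms $\cC(S) \to \cC(S')$ are $G$-invariant functions $S' \times S \to F$, composition is given by Euler integration, and $\cC(S) \otimes \cC(S')=\cC(S \times S')$. The Delannoy category is the Karoubi envelope of this category, and it is semi-simple and pre-Tannakian for every $F$ \cite[\S\S 1.1, 3.3]{HSS}.

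Taking $F=k$, we see that $(0,1)$ is a semi-simple space. So are $(0,1]$ and $[0,1]$, where $G$ fixes the endpoints. In each of them, a non-empty open interval has volume $-1$ and a half-open interval has volume $0$.
\end{example}

\begin{example} \label{ex:deligne}
For $t \in k$, a countable set with its full symmetric group has an integral of total volume $t$. The associated category is Deligne's $\underline{\mathrm{Rep}}(\mathfrak{S}_t)$, which is semi-simple if $t \notin \bN=\{0,1,\ldots\}$ \cite[Th\'eor\`eme~2.18]{Deligne}.
\end{example}

\begin{corollary} \label{cor:Tt}
For every $t \in k$ there is a semi-simple space $T_t$ of volume $t$.
\end{corollary}

\begin{proof}
If $t \notin \bN$, use Example~\ref{ex:deligne}. Otherwise, take the disjoint union of $(0,1)$ and $t+1$ points.
\end{proof}

We stress that $T_t$ is non-empty, even when $t=0$.

\section{Cantor powers} \label{s:cantor}

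In this section, we turn the Euler integral modulo two into a $k$-valued integral on a much larger set.

\subsection{Linearization}

Recall that $\cE$ is the Delannoy category over $\bF_2$. Define a $k$-linear category $\cL$ with the same objects as $\cE$, in which $\Hom_{\cL}(U,V)$ has a basis of symbols $\langle \phi \rangle$ indexed by the non-zero morphisms $\phi \colon U \to V$ of $\cE$. With the convention $\langle 0 \rangle=0$, put
\begin{displaymath}
\langle \psi \rangle \circ \langle \phi \rangle=\langle \psi \circ \phi \rangle, \qquad
\langle \phi \rangle \otimes \langle \psi \rangle=\langle \phi \otimes \psi \rangle.
\end{displaymath}

\begin{theorem}[Snowden] \label{thm:lin}
The category $\cL^{\sharp}$ is semi-simple and pre-Tannakian.
\end{theorem}

This is \cite[Theorem~1.4]{Sno1} for the field $\bF_2$ and the trivial character; our $\langle \phi \rangle$ is the element $[\phi]-[0]$ in the notation of that paper. Its hypothesis is that $\cE$ is semi-simple and pre-Tannakian, which holds by Example~\ref{ex:delannoy}. The theorem is stated there for algebraically closed $k$. The general case follows, since a finite dimensional algebra that becomes semi-simple over $\overline{k}$ is semi-simple.

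\subsection{The integral}

Let $J$ be one of $(0,1)$, $(0,1]$, and $[0,1]$. The \emph{Cantor power} $J^{\bK}$ is the set of functions $\bK \to J$ that are locally constant. Let $H$ be the group of permutations of $J^{\bK}$ generated by the homeomorphisms of $\bK$ and the locally constant functions $\bK \to G$, the latter acting pointwise.

We identify $(J^{\bK})^n$ with the set of locally constant functions $x \colon \bK \to J^n$. For a $G$-invariant function $\phi \colon J^n \to \bF_2$, define $\hat{\phi} \in \cF_n(J^{\bK})$ by
\begin{displaymath}
\hat{\phi}(x)=[\,\phi(x(\xi))=1 \text{ for all } \xi \in \bK\,].
\end{displaymath}
Note that $\hat{0}=0$. The main result of this section is:

\begin{theorem} \label{thm:cantor}
There is a unique integral on $J^{\bK}$ such that
\begin{equation} \label{eq:hat}
\int \hat{\phi}(x,y)\,dy=\hat{\psi}(x) \qquad \text{whenever} \qquad \psi(x)=\int_J \phi(x,y)\,dy,
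\end{equation}
where the second integral is the Euler integral modulo two. It makes $J^{\bK}$ a semi-simple space.
\end{theorem}

The proof needs one lemma.

\begin{lemma} \label{lem:basis}
The group $H$ has finitely many orbits on $(J^{\bK})^n$, and the functions $\hat{\phi}$ with $\phi \ne 0$ form a basis of $\cF_n(J^{\bK})$.
\end{lemma}

\begin{proof}
For $x \colon \bK \to J^n$, let $U(x)$ be the set of $G$-orbits on $J^n$ that meet the image of $x$. This depends only on the $H$-orbit of $x$, and every non-empty set of $G$-orbits occurs.

Suppose $U(x)=U(x')$. The preimages under $x$ of the orbits in $U(x)$ partition $\bK$ into non-empty clopen sets, each homeomorphic to $\bK$, and the same is true for $x'$. After applying a homeomorphism, we may thus assume that $x(\xi)$ and $x'(\xi)$ lie in the same $G$-orbit for each $\xi$. The pair $(x,x')$ is constant on the parts of a finite clopen partition of $\bK$, so some locally constant function $\bK \to G$ carries $x$ to $x'$.

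The $H$-orbits therefore correspond to the non-empty sets of $G$-orbits on $J^n$. So do the non-zero functions $\phi$, via their supports. Now $\hat{\phi}(x)=1$ exactly when $U(x)$ is contained in the set corresponding to $\phi$. The matrix of values of the $\hat{\phi}$ is thus unitriangular with respect to inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
By Lemma~\ref{lem:basis}, the cases $\phi \ne 0$ of \eqref{eq:hat} define unique linear maps, and \eqref{eq:hat} then holds for $\phi=0$ as well. The operation $\phi \mapsto \hat{\phi}$ preserves products, constants, substitutions, and $\delta$. Each axiom in Definition~\ref{defn:integral} can be checked on the functions $\hat{\phi}$, where it follows from the same axiom for the Euler integral.

By Lemma~\ref{lem:basis}, the map $\langle \phi \rangle \mapsto \hat{\phi}$ is an isomorphism
\begin{displaymath}
\Hom_{\cL}(\cC(J^m),\cC(J^n)) \to \Hom((J^{\bK})^m,(J^{\bK})^n).
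\end{displaymath}
By \eqref{eq:hat}, it respects composition. Thus $\Perm(J^{\bK})$ is equivalent to a full subcategory of $\cL$, and semi-simplicity follows from Theorem~\ref{thm:lin}.
\end{proof}

\section{Models of measures} \label{s:models}

In this section, we recall the measures on $\fP$, and show that a suitable partial order on a space gives an embedding of $\Perm(\fP,\nu)$.

\subsection{Measures on posets}

Let $\Omega$ be the Fra\"iss\'e limit of $\fP$. It contains every finite poset, and two tuples in $\Omega$ lie in the same $\Aut(\Omega)$-orbit exactly when they have the same \emph{order type}, i.e., satisfy the same relations $=$ and $<$.

A measure $\nu$ on $\fP$ assigns a value in $k$ to each embedding of finite posets, subject to the axioms in \cite[\S 1.1]{Sno3}. It defines an integral on $\Omega$, under which the set of points realizing a one-point extension $P \to Q$ of a finite $P \subset \Omega$ has volume $\nu(P \to Q)$ \cite[\S 6]{HS1}. The objects of $\Perm(\fP,\nu)$ are finite sums of orbits on powers of $\Omega$, and its morphisms are invariant functions, composed by integration. It is thus a full tensor subcategory of $\Perm(\Omega)^{\sharp}$.

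Suppose $A<B$ are antichains in $\Omega$ of sizes $p,q \ge 0$. The set $\{y \mid A<y<B\}$ consists of the realizations of a single one-point extension of $A \cup B$, and its volume $\nu_{p,q}$ depends only on $p$ and $q$. The \emph{matrix} of $\nu$ is $(\nu_{p,q})_{0 \le p,q \le 2}$. In the following classification, $+$ and $-$ stand for $1$ and $-1$.

\begin{theorem}[Snowden] \label{thm:class}
Let $\nu$ be a $k$-valued measure on $\fP$. Then $\nu_{p,q}=\nu_{\overline{p},\overline{q}}$ for all $p$ and $q$. Up to transpose, the matrix of $\nu$ is one of the following, for some $s,t \in k$:
\begin{gather*}
\mA(s,t)=\M{t&0&0\\0&s&s\\0&s&s}, \qquad
\mB_1(t)=\M{t&t&t\\t&t&t\\t&t&t}, \qquad
\mB_2(t)=\M{0&t&t\\0&t&t\\0&t&t}, \\
\mB_3(t)=\M{t&0&0\\0&-&0\\0&-&0}, \qquad
\mB_4(t)=\M{t&-&0\\-&-&0\\0&-&0}, \qquad
\mB_5(t)=\M{t&-&0\\-&-&0\\0&0&+}, \\
\mC_1=\M{0&-&0\\0&-&0\\0&-&0}, \quad
\mC_2=\M{-&-&0\\-&-&0\\-&-&0}, \quad
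\mC_3=\M{0&0&0\\-&-&0\\-&-&0}, \quad
\mC_4=\M{0&0&+\\-&-&0\\0&-&0}, \\
\mC_5=\M{0&0&+\\-&-&0\\-&-&0}, \quad
\mC_6=\M{+&0&+\\0&-&0\\0&-&0}, \quad
\mC_7=\M{0&-&0\\0&-&0\\+&0&+}, \quad
\mC_8=\M{+&0&+\\0&-&0\\+&0&+}.
\end{gather*}
\end{theorem}

The list is \cite[Theorem~A]{Sno3}. The identity $\nu_{p,q}=\nu_{\overline{p},\overline{q}}$ is established in the proof of that theorem; see \cite[\S 1.4(7)]{Sno3}.

\subsection{Models}

For finite subsets $A$ and $B$ of a poset, put $Y(A,B)=\{y \mid A<y<B\}$.

\begin{definition} \label{defn:model}
Let $N=(N_{p,q})_{0 \le p,q \le 2}$ be a matrix over $k$. A \emph{model} of $N$ is a semi-simple space $X$ with an invariant partial order such that:
\begin{enumerate}[(a)]
\item Every finite poset is isomorphic to an induced subposet of $X$.
\item If $A<B$ are antichains in $X$ of sizes $p,q \ge 0$ then $\vol Y(A,B)=N_{\overline{p},\overline{q}}$.
\end{enumerate}
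\end{definition}

Reversing the order on a model of $N$ gives a model of the transpose $N^{\top}$.

\begin{proposition} \label{prop:transfer}
Let $\nu$ be a measure on $\fP$, and let $X$ be a model of its matrix. Then $\Perm(\fP,\nu)$ embeds into $\Perm(X)^{\sharp}$.
\end{proposition}

\begin{proof}
Define $\Phi \colon \cF_n(\Omega) \to \cF_n(X)$ by $(\Phi f)(x)=f(\omega)$, where $\omega \in \Omega^n$ is any tuple with the same order type as $x$. This map is linear and preserves products, substitutions, and $\delta$. It is injective, since every order type occurs in $X$ by Definition~\ref{defn:model}(a).

We claim that $\Phi$ commutes with integration. Let $f \in \cF_{n+1}(\Omega)$, and fix $x \in X^n$ and $\omega \in \Omega^n$ of the same order type. For $y \in \Omega$, the value $f(\omega,y)$ depends only on the $3n$ quantities
\begin{displaymath}
[y=\omega_i], \qquad [\omega_i<y], \qquad [y<\omega_i],
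\end{displaymath}
and is therefore a polynomial in them. For each $y \in X$ there is $y' \in \Omega$ such that $(\omega,y')$ and $(x,y)$ have the same order type. Hence $(\Phi f)(x,y)$ is given by the same polynomial, with $x_i$ in place of $\omega_i$. By Lemma~\ref{lem:vol}, it suffices to show that each monomial has the same integral in $X$ as in $\Omega$.

A monomial involving $[y=x_i]$ is either zero or the indicator function of the point $x_i$, and the order type of $x$ decides which. Any other monomial is the indicator function of $Y(A,B)$ for some subsets $A$ and $B$ of $\{x_1,\ldots,x_n\}$. This set is empty unless $A<B$. If $A<B$, we may replace $A$ by its $p$ maximal elements and $B$ by its $q$ minimal elements, and the volume is $\nu_{\overline{p},\overline{q}}$. The same analysis in $\Omega$ gives $\nu_{p,q}$, which is the same number by Theorem~\ref{thm:class}. This proves the claim.

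Composition and the tensor structure are expressed through products, substitutions, $\delta$, and integration. Thus $\Phi$ is a faithful tensor functor $\Perm(\Omega) \to \Perm(X)$. It extends to a faithful tensor functor on additive--Karoubi envelopes, which we restrict to $\Perm(\fP,\nu)$.
\end{proof}

\section{Construction of models} \label{s:construct}

In this section, we construct a model of every matrix in Theorem~\ref{thm:class}.

\subsection{The main theorem}

Our goal is the following result.

\begin{theorem} \label{thm:main}
Let $k$ be a field of characteristic zero, and let $\nu$ be a $k$-valued measure on $\fP$. Then there is a faithful tensor functor from $\Perm(\fP,\nu)$ to a semi-simple pre-Tannakian category over $k$.
\end{theorem}

We begin with three models on Cantor powers, and then modify them. Every space below is semi-simple, by Theorem~\ref{thm:cantor}, Proposition~\ref{prop:product}, and \S \ref{ss:examples}. Each modified poset contains a copy of the one we started from, so Definition~\ref{defn:model}(a) needs to be checked only once. Throughout, $A<B$ are antichains of sizes $p$ and $q$ in the poset being considered.

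\subsection{Strict orders}

Order $J^{\bK}$ by declaring $x<y$ if $x(\xi)<y(\xi)$ for \emph{every} $\xi \in \bK$.

\begin{lemma} \label{lem:base}
The posets $(0,1)^{\bK}$, $(0,1]^{\bK}$, and $[0,1]^{\bK}$ are models of $\mB_1(1)$, $\mB_2(1)$, and $\mA(1,1)$, respectively.
\end{lemma}

\begin{proof}
Let $P$ be a finite poset. Partition $\bK$ into non-empty clopen sets, one for each linear extension of $P$, and realize each linear extension inside $(0,1)$. This assigns to each element of $P$ a locally constant function on $\bK$. Since the order on $P$ is the intersection of its linear extensions, we obtain a copy of $P$ in $J^{\bK}$.

Let $\phi(a,b,y)$ be the indicator function of the condition that $a_i<y<b_j$ for all $i,j$, where $a \in J^p$, $b \in J^q$, and $y \in J$. Then $\hat{\phi}$ is the indicator function of the same condition in $J^{\bK}$. If $a_i<b_j$ for all $i,j$ then the Euler integral of $\phi(a,b,-)$ does not depend on $a$ or $b$. It is as follows:
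\begin{displaymath}
\begin{array}{c|cccc}
J & p=q=0 & p \ge 1,\ q=0 & p=0,\ q \ge 1 & p,q \ge 1 \\ \hline
(0,1) & -1 & -1 & -1 & -1 \\
(0,1] & 0 & 0 & -1 & -1 \\
{[0,1]} & 1 & 0 & 0 & -1
\end{array}
\end{displaymath}
Each zero comes from a set that is empty or a half-open interval. Since $A<B$, the values of $A$ and $B$ at each point of $\bK$ satisfy $a_i<b_j$. By \eqref{eq:hat}, the volume of $Y(A,B)$ is therefore $1$ if the entry in the table is odd, and $0$ otherwise. This gives the stated matrices.
\end{proof}

\begin{remark}
The argument would not work with a finite poset in place of $J$. If $b$ covers $a$ then nothing lies between the corresponding constant functions, and so $N_{1,1}=0$. The Delannoy category supplies a dense order over a finite field.
\end{remark}

\begin{lemma} \label{lem:param}
The matrices $\mB_1(t)$, $\mB_2(t)$, and $\mA(s,t)$ have models for all $s,t \in k$.
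\end{lemma}

\begin{proof}
Let $X$ be one of the models in Lemma~\ref{lem:base}, with matrix $N$. Order $X \times T_t$ by $(x,u)<(y,v)$ if $x<y$. The projections $A'$ and $B'$ of $A$ and $B$ are antichains in $X$ with $A'<B'$, and $Y(A,B)=Y(A',B') \times T_t$. The entry $N_{p,q}$ depends only on which of $p$ and $q$ vanish, so $X \times T_t$ is a model of $tN$. This gives $\mB_1(t)$, $\mB_2(t)$, and $\mA(t,t)$.

Now let $X$ be a model of $\mA(s,s)$, and consider $X \amalg T_{t-s}$, where each new point is incomparable to all other points. If $p=q=0$ then $Y(A,B)$ is the whole space, of volume $t$. Otherwise, if $A \cup B \subset X$ then $Y(A,B)$ is unchanged. In the remaining case, $A \cup B$ contains a new point. Then one of $A$ and $B$ is empty and $Y(A,B)=\emptyset$, which agrees with the corresponding entry $0$ of $\mA(s,t)$.
\end{proof}

\subsection{Inserting intervals}

For a poset $X$ and an interval $J$, the \emph{lexicographic order} on $X \times J$ is defined by $(x,u)<(y,v)$ if either $x<y$, or $x=y$ and $u<v$. The projection to $X$ maps each antichain bijectively onto an antichain.

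\begin{lemma} \label{lem:half}
The matrices $\mC_1$ and $\mB_3(t)$ have models, for all $t \in k$.
\end{lemma}

\begin{proof}
Let $Z$ be a model of $\mA(0,t)$, and put
\begin{displaymath}
X=Z \times [0,1], \qquad X_0=Z \times \{0\}, \qquad X_+=Z \times (0,1].
\end{displaymath}
For $x,y \in X$, declare $x<y$ if $y \in X_+$ and $x$ is lexicographically smaller than $y$. This is a partial order in which the elements of $X_0$ are minimal. We show that $X_+$ is a model of $\mC_1$ and that $X$ is a model of $\mB_3(t)$.

Let $A<B$ be antichains in $X$ with $B \subset X_+$, and consider
\begin{displaymath}
W=\{y \in X_+ \mid A<y \le B\}.
\end{displaymath}
On a fiber $\{z\} \times (0,1]$, a condition $a<y$ cuts out the empty set or an interval $(\alpha,1]$, and a condition $y \le b$ cuts out the empty set or an interval $(0,\beta]$. The outcome depends only on how $z$ compares with the projections of $A$ and $B$. Thus $W$ is a finite disjoint union of sets $Z' \times (\alpha,\beta]$ with $Z'$ definable, and so $\vol(W)=0$. Since $B$ is an antichain, $W$ is equal to $Y(A,B) \cap X_+$ if $q \ne 1$, and has one more point if $q=1$. Hence
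\begin{equation} \label{eq:half}
\vol(Y(A,B) \cap X_+)=-[q=1].
\end{equation}
In particular, $X_+$ is a model of $\mC_1$.

We turn to $X$. If $B$ meets $X_0$ then $p=0$, $q \ge 1$, and $Y(A,B)$ is empty, as required. So assume $B \subset X_+$. If $p \ge 1$ then $Y(A,B) \subset X_+$, and \eqref{eq:half} gives the last two rows of $\mB_3(t)$. If $p=0$ then $Y(A,B) \cap X_0$ is a copy of $\{z \in Z \mid z \le B'\}$, where $B'$ is the projection of $B$. As $Z$ is a model of $\mA(0,t)$, this set has volume $t$ when $q=0$ and volume $[q=1]$ when $q \ge 1$. Adding \eqref{eq:half} gives the first row $(t,0,0)$.
\end{proof}

The next two lemmas give operations on matrices that preserve the existence of a model. Put
\begin{displaymath}
N^*_{p,q}=-N_{p,q}-[p=1]-[q=1], \qquad N^+_{p,q}=N_{p,q}-[q=0].
\end{displaymath}

\begin{lemma} \label{lem:open}
If $N$ has a model and $N_{1,1}=-1$, then $N^*$ has a model.
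\end{lemma}

\begin{proof}
Let $X$ be a model of $N$, and order $X \times (0,1)$ lexicographically. Let $A'$ and $B'$ be the projections of $A$ and $B$. They are antichains of sizes $p$ and $q$, with $A' \le B'$.

If $A'$ and $B'$ share an element $x$, then both are equal to $\{x\}$. In this case $p=q=1$ and $Y(A,B)$ is an open interval in the fiber over $x$. Its volume is $-1$, which is $N^*_{1,1}$ by hypothesis.

Otherwise $A'<B'$. A point of $Y(A,B)$ lies over some $z$ with $A' \le z \le B'$. The points with $z \notin A' \cup B'$ form the set $Y(A',B') \times (0,1)$, of volume $-N_{\overline{p},\overline{q}}$. The case $z \in A'$ occurs exactly when $p=1$, and then contributes an open interval. Likewise, $z \in B'$ contributes an open interval exactly when $q=1$. The total is $N^*_{\overline{p},\overline{q}}$.
\end{proof}

\begin{lemma} \label{lem:top}
Suppose that $N$ has a model, that $N_{1,0}=0$, and that $N_{p,1}=N_{p,0}-1$ for all $p$. Then $N^+$ has a model.
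\end{lemma}

\begin{proof}
Let $X$ be a model of $N$, and order $X \amalg (0,1)$ by placing the interval above all of $X$. An antichain is either contained in $X$ or is a single point of the interval.

If $B$ is a non-empty subset of $X$, then $A \subset X$ and $Y(A,B)$ is unchanged. Otherwise, $B$ is empty or a single point of the interval. In both cases, we must show that the volume is $N_{\overline{p},0}-1$, since this is the common value of $N^+_{\overline{p},0}$ and $N^+_{\overline{p},1}$. If $A \subset X$, then $Y(A,B)$ is the union of $\{y \in X \mid A<y\}$ and an open interval, as required. If $A$ is a point of the interval, then $Y(A,B)$ is an open interval, of volume $-1=N_{1,0}-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:transfer}, it suffices to find a model of each matrix in Theorem~\ref{thm:class}, and we may transpose freely. Lemmas~\ref{lem:param} and~\ref{lem:half} handle $\mA(s,t)$, $\mB_1(t)$, $\mB_2(t)$, $\mB_3(t)$, and $\mC_1$. Direct computation gives
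\begin{align*}
\mB_4(t)^{\top}&=\mB_3(-t)^*, & \mB_5(t)&=\mA(-1,-t)^*, & \mC_7^{\top}&=\mB_2(-1)^*, \\
\mC_8&=\mB_1(-1)^*, & \mC_2&=\mC_1^+, & \mC_3&=\mB_3(1)^+, \\
\mC_4^{\top}&=\mC_3^*, & \mC_6^{\top}&=\mC_2^*, & \mC_5&=\mC_6^+.
\end{align*}
Each matrix to which $*$ is applied has central entry $-1$. Each matrix to which $+$ is applied has first two columns $(c,0,0)^{\top}$ and $(c-1,-1,-1)^{\top}$, with $c \in \{0,1\}$. Reading the identities from left to right and top to bottom, Lemmas~\ref{lem:open} and~\ref{lem:top} give models of all the remaining matrices. \qed

\begin{example}
The matrix $\mC_8$ also has a more direct model. Order $[0,1]^{\bK}$ by $x \le y$ if $x(\xi) \le y(\xi)$ for all $\xi$. A closed interval has Euler characteristic one, so \eqref{eq:hat} shows that $\{y \mid A \le y \le B\}$ has volume one. Removing the endpoints, when they exist, gives $\vol Y(A,B)=1-[p=1]-[q=1]$.
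\end{example}

\begin{remark} \label{rmk:full}
No measure on $\fP$ is regular \cite[\S 1.3(c)]{Sno3}, so some orbit $O$ on a power of $\Omega$ has measure zero. The spaces of morphisms from the unit object to $O$, and from $O$ to the unit object, are one-dimensional, and their composition pairing vanishes. This cannot happen in a full subcategory of a semi-simple category. Thus the functor in Theorem~\ref{thm:main} is never full.
\end{remark}

\begin{remark} \label{rmk:charp}
In a pre-Tannakian category of positive characteristic, every categorical dimension lies in the prime field \cite[Lemma~2.2]{EHO}. The object $\Omega$ has dimension $\nu_{0,0}$, so Theorem~\ref{thm:main} fails in positive characteristic for $\mB_1(t)$ when $t$ is outside the prime field. Our method does not apply when the parameters do lie in the prime field, since Theorem~\ref{thm:lin} requires characteristic zero.
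\end{remark}

\section{Semilattices} \label{s:semilattice}

In this section, we apply the same principle to one of Knop's categories.

\subsection{The statement}

By a \emph{semilattice} we mean a finite non-empty set with an associative, commutative, and idempotent operation $\wedge$. It is ordered by $a \le b$ if $a \wedge b=a$. Let $\cT$ be the following tensor category. Its objects are semilattices, and $\Hom_{\cT}(L,M)$ is the $k$-vector space with a basis indexed by the non-empty subsemilattices $R \subset M \times L$. Composition is composition of relations, with the empty relation read as zero. The tensor product is the cartesian product. This is the tensor envelope of \cite{Knop} for the trivial degree function.

\begin{theorem} \label{thm:semilattice}
The category $\cT$ embeds into the semi-simple pre-Tannakian category $\cL^{\sharp}$.
\end{theorem}

\begin{corollary} \label{cor:lattice}
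The analogous category built from finite lattices and their sublattices embeds into $\cL^{\sharp}$.
\end{corollary}

\begin{proof}
Forgetting the join gives a faithful tensor functor to $\cT$.
\end{proof}

\subsection{Step functions}

For a semilattice $L$, let $|L|$ be the set of non-decreasing, left-continuous functions $(0,1] \to L$, where $L$ is discrete. Such a function is constant on each piece of a finite partition of $(0,1]$ into intervals $(\alpha,\beta]$. The group $G$ acts smoothly on $|L|$, with one orbit for each non-empty chain in $L$. We have $|L \times M|=|L| \times |M|$. For a subsemilattice $R$ of $L$, the set $|R|$ consists of the elements of $|L|$ with values in $R$.

\begin{lemma} \label{lem:fiber}
If $\pi \colon L \to M$ is a surjective homomorphism of semilattices, then every fiber of $|L| \to |M|$ has Euler characteristic one.
\end{lemma}

\begin{proof}
For $b \in M$, the set $\pi^{-1}(b)$ is closed under $\wedge$, and so has a least element $\sigma(b)$. If $b \le b'$ then $\sigma(b) \wedge \sigma(b')$ lies over $b$, so $\sigma(b) \le \sigma(b')$. Thus, for $f \in |M|$, the function $\sigma f$ belongs to the fiber $F$ over $f$. We show that $F \setminus \{\sigma f\}$ has Euler characteristic zero.

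Given $g \in F \setminus \{\sigma f\}$, let $\alpha \in [0,1)$ be maximal such that $g=\sigma f$ on $(0,\alpha]$. Let $\beta>\alpha$ be maximal such that $g$ is constant on $(\alpha,\beta]$, and let $a$ be this constant value. Then $a \ne \sigma\pi(a)$. Consider the map that sends $g$ to the pair $(\beta,g|_{[\beta,1]})$. It is equivariant for the stabilizer of $f$, which is an open subgroup of $G$.

We determine the fiber of this map through $g$. Let $\alpha_0$ be the left endpoint of the interval $f^{-1}(\pi(a))$. For $\alpha' \in [\alpha_0,\beta)$, define $g_{\alpha'}$ to be $\sigma f$ on $(0,\alpha']$, the constant $a$ on $(\alpha',\beta]$, and $g$ on $(\beta,1]$. This function is non-decreasing, because $\sigma f \le \sigma\pi(a) \le a$ on $(0,\beta]$, and it lies over $f$. The $g_{\alpha'}$ are distinct, and they are exactly the elements with the same pair as $g$. Each fiber is therefore a half-open interval, and the claim follows by integrating over the fibers first.
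\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilattice}]
For a subsemilattice $R \subset M \times L$, let $\phi_R \colon \cC(|L|) \to \cC(|M|)$ be the morphism of $\cE$ given by the indicator function of $|R|$, and put $\phi_{\emptyset}=0$. Given also $S \subset N \times M$, let
\begin{displaymath}
W=\{(n,m,l) \mid (n,m) \in S,\ (m,l) \in R\}.
\end{displaymath}
The value of $\phi_S \circ \phi_R$ at a point of $|N| \times |L|$ is the Euler characteristic, modulo two, of the fiber of $|W|$ over that point. If $W$ is empty then this vanishes. Otherwise, $W \to S \circ R$ is a surjective homomorphism of semilattices, and Lemma~\ref{lem:fiber} applies. In both cases, $\phi_S \circ \phi_R=\phi_{S \circ R}$.

Since $|-|$ preserves products and diagonals, the assignments $L \mapsto \cC(|L|)$ and $R \mapsto \langle \phi_R \rangle$ define a tensor functor $\cT \to \cL$. We can recover $R$ from $|R|$ as its set of constant functions. Distinct non-empty relations therefore go to distinct basis vectors, and the functor is faithful.
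\end{proof}

\end{document}
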